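\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{\bf Bifurcation ratios of diffusion-limited aggregates\\ from the growth rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An approximate theory of diffusion-limited aggregation (DLA) predicts a bifurcation number $B\to3.12$ in high dimensions. We compute the branching structure directly from the off-lattice growth rule. For clusters of up to $(\frac a2 d\ln d)^{d/2}$ particles, with any $a<1$, the DLA tree is a random recursive tree apart from a fraction of its particles that is exponentially small in the dimension $d$. This determines every bifurcation ratio and the ramification matrix as size and dimension diverge within this range. The limiting bifurcation number is the Horton exponent of Kingman's coalescent, known numerically to be $3.0438$; we prove that it is at most $3.1$. In each fixed dimension $d\ge2$, we prove that every bifurcation ratio almost surely stays bounded as the size $n\to\infty$, and that the Strahler number grows at least as $\ln\ln n$.
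\end{abstract}

Electrodeposits, viscous fingers and mineral dendrites are trees, and the standard model of their growth is diffusion-limited aggregation \cite{ws}. A tree can be described without reference to lengths, by sorting its branches into a hierarchy and counting them. In simulations of planar DLA the count falls by a factor $B\approx5.2$ from one level to the next \cite{num}.

Halsey \cite{halsey} estimated this factor from the branched growth model \cite{hl}. He found $B\approx4.9$ in the plane, and $B\to3.1156\ldots$ as $d\to\infty$. Two approximations enter his calculation: branches compete through a phenomenological dynamics, and the level of a branch is taken to be a function of its mass. Exact results are available for other models, such as growth on Cayley trees \cite{cayley} and Kingman's coalescent \cite{kz}. Rigorous work on DLA in Euclidean geometry has treated its radius \cite{kesten}, its holes \cite{ew}, and recently its boundary and vacancies \cite{dj}. We know of none on its hierarchy of branches. In this Letter we study that hierarchy with neither approximation.

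Particles have unit diameter, and we identify them with their centres. The first lies at the origin of $\mathbb{R}^d$. Each later one is a Brownian walker from infinity, stopped when it first comes within distance 1 of an existing particle, its parent. The first $n$ particles form a rooted tree $T_n$.

In any rooted tree, a leaf has Strahler index 1. Any other vertex has the largest index of its children, plus one if at least two children attain it. A branch is a maximal path of constant index, and the Strahler number $I$ is the index of the root. The number of branches of index $k$ equals the largest number of disjoint subtrees of index at least $k$, where a subtree means a vertex with all its descendants. It cannot decrease as the tree grows.

Halsey's theory concerns binary trees, in which the mass at each node is shared between two sub-branches. To put $T_n$ in this form, regard each attachment as a node. One sub-branch consists of the new particle and its descendants. The other consists of the parent, its later children and their descendants. The resulting binary tree has one leaf for each particle. Let $N_k$ be its number of branches of index $k$, and $B_k=N_k/N_{k+1}$. For $i<j$, let $R_{ij}$ be the number of nodes whose sub-branches have indices $i$ and $j$. One may also order $T_n$ directly; we write $\tilde N_k$ and $\tilde B_k$ in that case. Passing to the binary tree cannot lower an index, so $N_k\ge\tilde N_k$.

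Let $U_n$ be the random recursive tree, in which each new particle chooses its parent uniformly.

\begin{theorem}
Fix $0<a<1$. There are $c,c'>0$ such that the following holds for all large $d$ and all
\begin{equation}
n\le(aL)^{d/2},\qquad L=\tfrac12 d\ln d. \label{range}
\end{equation}
The trees $T_n$ and $U_n$ can be coupled so that they share a rooted tree of $n-\Delta$ particles, born in the same order, with $\E\Delta\le e^{-cd}n$. For all $k$ and $i<j$,
\begin{equation}
|\E N_k-\cN_kn|,\quad|\E\tilde N_k-\tilde\cN_kn|,\quad|\E R_{ij}-r_{ij}n|\;\le\;e^{-cd}n+2, \label{main}
\end{equation}
with the constants given in eqs.~(\ref{Nk}), (\ref{direct}) and (\ref{rij}). If $k\to\infty$ with $k\le c'\min(d,\ln n)$, then
\begin{equation}
(n/\E N_k)^{1/k}\to B_*\le3.1, \label{Bstar}
\end{equation}
where $B_*$ is the Horton exponent of Kingman's coalescent.
\end{theorem}

Here size and dimension diverge together, whereas Halsey lets $n\to\infty$ first. We do not prove that the two limits agree. For his order of limits we obtain bounds, valid in every dimension and for both orderings.

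\begin{theorem}
For each $d\ge2$ there is $C>1$ such that, with $\varepsilon_k=\exp(-C^k)$,
\begin{equation}
\P(\tilde N_k<\varepsilon_kn)\le\varepsilon_k^{-1}e^{-\varepsilon_kn}\qquad\text{for all }k,n. \label{fixed}
\end{equation}
Hence there is $c>0$ such that almost surely, for all large $n$, we have $I\ge c\ln\ln n$, and $B_k,\tilde B_k\in[2,1/\varepsilon_{k+1}]$ for all $k\le c\ln\ln n$.
\end{theorem}

Below, the positive constants $c,C$ may change from line to line. They depend only on $a$ in the first three sections, and only on $d$ in the last.

\section{Screening in high dimensions}

Let $d\ge3$ and $G(x)=|x|^{2-d}$, and write $G\mu$ for the potential of a measure $\mu$. Let $\sigma_x$ be the uniform probability measure on the unit sphere $\Sigma_x$ about $x$. Let $A$ be the union of the closed unit balls about the particles, and $e_A$ its equilibrium charge, normalized by $Ge_A=1$ on $A$. We use three classical facts \cite{ps}.
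\begin{enumerate}
\item[(i)] The position of the next particle has law proportional to $e_A$. This measure does not charge the intersection of two spheres.
\item[(ii)] An isolated ball has charge $\sigma_x$, and $G\sigma_x(y)=\min\{1,G(y-x)\}$.
\item[(iii)] Adding balls can only lower the charge on a given ball, so $e_A\le\sigma_x$ on $\Sigma_x$.
\end{enumerate}

Consider the branching random walk $Y_t$ in which particles never move or die, and each $x$ produces children at rate 1, at positions with law $\sigma_x$. Its first $n$ particles form the tree $U_n$. Accept the particle at the origin. Accept a child at $y$ of an accepted particle $x$ with probability $(de_A/d\sigma_x)(y)$, where $A$ is built from the particles accepted so far. Reject all other children. By (i) and (iii), the accepted particles, in order of birth, are exactly a DLA cluster.

An accepted particle $x$ has accepted children at rate $r_x=e_A(\Sigma_x)$. Integrating $Ge_A=1$ against $\sigma_x$ gives $\int G\sigma_x\,de_A=1$. By (ii) and (iii),
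\begin{equation}
1-r_x\le\sum_{w\in Y_t,\,w\ne x}\phi(x-w),\qquad\phi(v)=\E\min\{1,G(v+\theta)\}, \label{deficit}
\end{equation}
where $\theta$ is a uniform unit vector. The function $\phi$ is radial and superharmonic. Thus it is non-increasing in $|v|$, and $\E\phi(v+\xi)\le\phi(v)$ for every isotropic random vector $\xi$. Also $\phi\le G$.

Let $S_j$ be a sum of $j$ independent copies of $\theta$, and let $P_s$ be an independent Poisson variable of mean $s$. Generation $j$ of $Y_s$ has mean size $s^j/j!$, so
\begin{equation}
\E\sum_{x\in Y_s}f(x)=e^s\,\E f(S_{P_s}). \label{many}
\end{equation}

The lines of descent of two particles in $Y_t$ separate at a unique birth, at some time $t-s$. Births occur then at mean rate $e^{t-s}$. Each starts two independent copies of $Y_s$, separated by a uniform unit vector. Group the sum in eq.~(\ref{deficit}) by the separating birth, and use the subadditivity of $\min\{1,\cdot\}$. Apply Jensen's inequality and superharmonicity to the family containing $w$, and eq.~(\ref{many}) to the family containing $x$. This gives
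\[
\E\sum_{x\ {\rm accepted}}(1-r_x)\le2e^t\int_0^t\psi(s)\,ds,\qquad\psi(s)=\E\min\{1,e^s\phi(S_{1+P_s})\}.
\]
A child refused at time $t$ founds a family of mean size $e^{T-t}$ at time $T$. The number $D_T$ of rejected particles therefore obeys
\begin{equation}
\E D_T\le2Te^T\int_0^T\psi(s)\,ds. \label{rejected}
\end{equation}

To bound $\psi$, we use $\E e^{\lambda\theta_1}\le e^{\lambda^2/2d}$. The process $|S_i|^2-i$ is a martingale with increments $2S_i\cdot\theta$. Fix $j\ge1$ and $0<\epsilon\le1$, and stop this martingale when its modulus exceeds $\epsilon j$. Until then $|S_i|^2\le2j$ for $i\le j$, so its moment generating function at time $j$ is at most $\exp(4\lambda^2j^2/d)$. Hence
\begin{equation}
\P\big(\,\big||S_j|^2-j\big|>\epsilon j\,\big)\le2e^{-\epsilon^2d/16}\qquad\text{for every }j\ge1. \label{shell}
\end{equation}

Consider first close relatives, with $s\le d/128$. If $|v|^2=1/2$, then $|v+\theta|^2\ge5/4$ except with probability at most $e^{-d/64}$. Thus, whenever $|v|^2\ge1/2$ and $d$ is large,
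\[
\phi(v)\le e^{-d/64}+(4/5)^{d/2-1}\le2e^{-d/64}.
\]
Equation~(\ref{shell}) with $\epsilon=1/2$ now gives $\psi(s)\le4e^{-d/128}$.

For distant relatives, fix $a<a'<b<1$, put $T'=(d/2)\ln(a'L)$, and let $d/128\le s\le T'$. By eq.~(\ref{shell}) and the Poisson tail bound, $|S_{1+P_s}|^2\ge bs$ except with probability $e^{-cd}$. Since $\phi\le G$,
\[
\psi(s)\le e^{-cd}+e^s(bs)^{1-d/2}.
\]
The last term is log-convex in $s$, so it is largest at an endpoint. At $s=d/128$ it is superexponentially small. At $s=T'$ it is at most $bT'(a'/b)^{d/2}$, because $T'\ge L$ for large $d$. Equation~(\ref{rejected}) thus yields
\begin{equation}
\E D_T\le e^{T-cd}\qquad\text{for all }T\le T'. \label{small}
\end{equation}

Given $n$ in the range (\ref{range}), take $T=\ln n+\kappa d$, with $\kappa=\frac12\min\{c,\ln(a'/a)\}$. Then $T\le T'$. The size of $Y_T$ is geometric with mean $e^T$, so $\P(|Y_T|<n)\le e^{-\kappa d}$. Let $\Delta$ be the number of rejected particles among the first $n$ born. Then
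\[
\E\Delta\le\E D_T+ne^{-\kappa d}\le2ne^{-\kappa d}.
\]
The other $n-\Delta$ particles belong to both $U_n$ and $T_n$. This proves the first assertion of Theorem 1.

The range (\ref{range}) is sharp for this coupling. Suppose that $1<b<a$ and $e^T=(aL)^{d/2}$. Since $Ge_A(0)=1$, particles are accepted within distance $r$ of the origin at rate at most $r^{d-2}$. Taking $r^2=bT$, we see that the mean number accepted by time $T$ is at most
\[
1+T(bT)^{d/2-1}+e^T\,\P(|S_{P_T}|^2>bT)\le e^{T-cd},
\]
because $T/L\to1$. Screening therefore passes from negligible to almost complete at $a=1$.

\section{Bifurcation numbers}

Each of $N_k$, $\tilde N_k$ and $R_{ij}$ is a sum over vertices of a function $f\in[0,1]$ of the subtree at that vertex. The tree is either the original one or its binary form. We set $\chi=1$ in the first case and $\chi=2$ in the second, and measure the size of a subtree in particles. For $\ell<n$, the tree $U_n$ has on average $\chi n/[\ell(\ell+1)]$ subtrees of size $\ell$, each distributed as $U_\ell$ \cite{fringe}. Also
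\[
\frac1{\ell(\ell+1)}=\int_0^\infty e^{-t}\,\P(|Y_t|=\ell)\,dt .
\]
Summing over $\ell$, and allowing for the root and for the terms $\ell\ge n$, we get
\begin{equation}
\Big|\,\E\sum_{U_n}f-\chi n\int_0^\infty e^{-t}\,\E f(Y_t)\,dt\,\Big|\le2. \label{fr}
\end{equation}

A subtree of $U_n$ is unchanged in $T_n$ unless it contains a rejected particle, or the parent of one of the last $\Delta$ particles of $T_n$. Each particle lies in at most $\ell$ subtrees of size at most $\ell$. The mean number of larger subtrees is at most $2n/\ell$. Since the two trees have equally many vertices,
\[
\E\Big|\sum_{T_n}f-\sum_{U_n}f\Big|\le2\ell\,\E\Delta+2n/\ell .
\]
Choosing $\ell=\lceil e^{cd/2}\rceil$, and decreasing $c$, proves eq.~(\ref{main}). It remains to evaluate the integral in eq.~(\ref{fr}).

For the binary form of $Y_t$, let $F_k=\P(I\le k)$ and $p_k=F_k-F_{k-1}$. Conditioning on the first birth gives
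\begin{equation}
\frac{dF_k}{dt}=-F_k+F_k^2-p_k^2,\qquad F_0=0,\quad F_k|_{t=0}=1\quad(k\ge1). \label{ode}
\end{equation}
Put $z=e^{-t}$. The same conditioning shows that nodes whose ordered sub-branches have indices $(i,j)$ have density
\begin{equation}
2\int_0^\infty dt\,e^{-t}\int_0^tds\,e^{-(t-s)}p_i(s)p_j(s)=\int_0^1p_ip_j\,dz. \label{pairs}
\end{equation}
A branch of index $k+1$ begins at each node of type $(k,k)$. Moreover, if $N_k\ge1$, exactly $N_k-1$ nodes have both indices at least $k$. Hence $\cN_1=1$ and
\begin{equation}
\cN_{k+1}=\int_0^1p_k^2\,dz,\qquad\cN_k=\int_0^1(1-F_{k-1})^2\,dz. \label{Nk}
\end{equation}

Written for $h_k=F_k/z$ as a function of $1-z$, eqs.~(\ref{ode}) and (\ref{Nk}) are those of Kovchegov and Zaliapin for Kingman's coalescent \cite{kz}. They found $\cN_1/\cN_2=3$ and $\cN_2/\cN_3=3.0389\ldots$, and proved that
\[
B_*=\lim_{k\to\infty}\cN_k^{-1/k}
\]
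exists and lies in $[2,4]$. Their numerical value is $3.043827$.

We now prove that $B_*\le3.1$, which separates it from Halsey's value without recourse to numerical integration. The method is the usual comparison with a travelling subsolution. Set $w_k(z)=z/F_k-z$. Then $w_1=1-z$, $w_k(1)=0$, and for $k\ge2$ eq.~(\ref{ode}) becomes
\begin{equation}
-w_k'=\Big(\frac{p_k}{F_k}\Big)^2=\Big(\frac{w_{k-1}-w_k}{w_{k-1}+z}\Big)^2. \label{w}
\end{equation}
As in ref.~\cite{kz}, the endpoint value controls the branch numbers. Indeed $p_k\le p_k/F_k\le1-F_{k-1}$, so
\begin{equation}
\cN_{k+1}\le w_k(0)\le\cN_k. \label{sandwich}
\end{equation}

Take $\lambda=3.1$, $\alpha=21/31$, $K=9/\alpha^2<20$, and define
\[
W(z)=(1-z/K)_+^9,\qquad V(z)=\lambda W(z/\lambda).
\]
We claim that
\begin{equation}
\sqrt{-W'}\le\frac{V-W}{V+z}\qquad\text{for }0\le z<K. \label{sub}
\end{equation}
With $x=z/K$, so that $V=\lambda(1-x/\lambda)^9$, the claim is equivalent to
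\[
g(x)=\frac{V}{(1-x)^4}-\alpha V-(1-x)^5-\frac{9x}{\alpha}\ge0 .
\]
Expanding in powers of $x$,
\[
g=(1.211\ldots)x-(11.253\ldots)x^2+(25.63\ldots)x^3+(6.02\ldots)x^4+\cdots .
\]
All later coefficients are positive. To see this, note that $(1-x/\lambda)^3/(1-x)$ has positive coefficients, because $\lambda>3$. So does its cube. The coefficients of $V/(1-x)^4$ therefore increase, and that of $x^4$ already exceeds 13. The remaining terms contribute less than 2 in modulus to each later coefficient. Using $x(x-0.2)^2\ge0$, we find
\[
g\ge x(1.21-11.26x+25.6x^2+6x^3)\ge x(1.21-11.5x+28x^2)\ge0,
\]
since the quadratic has negative discriminant. This proves eq.~(\ref{sub}).

Let $W_k(z)=c_kW(z/c_k)$, with $c_k=\lambda^{1-k}/K$. Then $W_k(1)=0$ and $w_1\ge W_1$. Suppose that $w_{k-1}\ge W_{k-1}$. The fraction in eq.~(\ref{w}) increases with $w_{k-1}$ and decreases with $w_k$. By the rescaled eq.~(\ref{sub}), we have $(w_k-W_k)'\le0$ wherever $w_k<W_k$. A negative difference would thus persist up to $z=1$, where both functions vanish. Hence $w_k\ge W_k$ for all $k$, and eq.~(\ref{sandwich}) gives
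\begin{equation}
\cN_k\ge3.1^{\,1-k}/20. \label{lower}
\end{equation}
Thus $B_*\le3.1$. The same bound shows that the error in eq.~(\ref{main}) is $o(\cN_kn)$ when $k\to\infty$ with $k\le c'\min(d,\ln n)$, provided $c'$ is small. This proves eq.~(\ref{Bstar}).

For $n\le e^{cd/2}$ we have $\P(\Delta>0)\le e^{-cd/2}$, so the whole hierarchy is determined. Since $z+w_k$ increases with $z$, eq.~(\ref{sandwich}) gives $F_k\le e^{-t}/\cN_{k+1}$. Since $1-F_{k-1}$ increases with $t$, eq.~(\ref{Nk}) gives $(1-F_{k-1})^2\le e^t\cN_k$. As $\ln|Y_t|\sim t$, it follows that
\[
I(T_n)/\ln n\to1/\ln B_*
\]
in probability when $n\to\infty$ in this smaller range.

The closeness of $3.12$ to $B_*$ has a simple explanation. As $d\to\infty$, the main splittings of Halsey's model Z divide the mass uniformly, as do those of $U_n$. His closure then drops the fluctuations of the index at given mass, which eq.~(\ref{ode}) retains.

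The direct ordering gives different numbers. In $Y_t$, the number of children of the root with index at least $k$ is Poisson, with a mean $a_k(t)$ obeying $a_k'=\P(I\ge k)$. The root has index at most $k$ exactly when no child has larger index and at most one has index $k$. A branch of index $k$ begins at the root when its index is at least $k$ and that of every child is smaller. Hence $a_1=t$, $a_k(0)=0$, and, after an integration by parts,
\begin{equation}
a_{k+1}'=1-e^{-a_k}(1+a_k-a_{k+1}),\qquad\tilde\cN_k=\int_0^\infty e^{-t}(a_k-1+e^{-a_k})\,dt. \label{direct}
\end{equation}
In particular $a_2=t+1-\exp(1-e^{-t})$, so
\[
\tilde\cN_1=\tfrac12,\qquad\tilde\cN_2=2-e+\int_0^1(1-x)\,e^{e^x-1}dx\approx0.1141 .
\]
Half of the particles are tips, and $\tilde\cN_1/\tilde\cN_2\approx4.38$.

\section{Ramification matrices}

Equation~(\ref{pairs}) also gives every entry of the ramification matrix:
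\begin{equation}
r_{ij}=2\int_0^1p_ip_j\,dz\qquad(i<j). \label{rij}
\end{equation}
This completes the proof of Theorem 1. For example, $p_1=z$ and $p_2=z(e^{2(1-z)}-1)/2$, so $r_{12}=(3e^2-19)/12$. Halsey's matrix also counts the two branches whose junction creates a branch of the next index. To obtain it, add $2\cN_{i+1}$ to $r_{i,i+1}$.

\section{Fixed dimensionality}

We prove Theorem 2 by showing that the cluster builds a prescribed small tree many times. Forcing a local configuration is the idea behind Kesten's pattern theorem \cite{pattern} and Eberz-Wagner's theorem on holes \cite{ew}; see also ref.~\cite{dj}. The difficulty is that many walkers must come to the same place. Between their arrivals the rest of the cluster may screen that place, possibly in response to the first arrivals. We arrange the construction so that no such response can occur.

\paragraph{The pattern.}
In $\mathbb{Z}^2$, start with the path $0,e_1,2e_1$. Centre a vertical bar of half-length $2^k$ at its end. From both ends of the bar take two steps in the direction $e_1$, and centre bars of half-length $2^{k-1}$ there. Continue for $k$ levels of bars. The result is an induced tree in $\mathbb{Z}^2$, with vertices $y_0=0,y_1,\ldots,y_m$, where $m\le(k+1)2^{k+1}$. List them by non-decreasing first coordinate, with parents before children. The vertex $2e_1$ has two children of index $k$.

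The particles of index at least $k$ in $T_n$ form a tree with $\tilde N_k$ leaves. Each copy of the pattern supplies a branch point of this tree, whatever grows on the copy later. So it suffices to build $\varepsilon_kn$ copies that are disjoint apart from their roots.

\paragraph{Guiding a walker.}
Put $R=100m^2$ and $\delta=1/(100m)$. Let $z\in\mathbb{R}^d$ be a point whose nearest particle, the anchor, lies at distance $\rho\in[R-1,R+m+1]$. Choose coordinates with the anchor at $0$ and $z=\rho e_1$, and place the pattern in a plane containing $e_1$. Suppose that particles have since been added within $2i\delta$ of $y_i$ for each $1\le i<j$, and that nothing else has been added in the ball $Z_z=B(z,2R)$.

Let $e$ be the unit step from the parent of $y_j$ to $y_j$. From any point of $B(z,1)$, define a guide path of three segments. It goes to the point with first coordinate $\rho$ on the ray $y_j+0.1e+[0,\infty)e_1$, then along the ray to $y_j+0.1e$, and then to $y_j-0.1e$.

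By the order of the list, the first two segments stay at distance at least $1.1$ from every earlier $y_i$. The third stays at least $\sqrt2-0.1$ from all of them except the parent. The guide also avoids every old particle $x$ other than the anchor. For $j\ge2$ it lies in $B(z,\rho-1.5)$. For $j=1$ it runs along the axis. Here $|x|\ge1$ and $|x-z|\ge\rho$ give
\[
|x-se_1|^2\ge(1-s/\rho)|x|^2+s^2\ge1.7\qquad(0.9\le s\le\rho).
\]

A walker that follows the guide to within $\delta$ must therefore stick to the correct parent, during the third segment. Its distance from $y_j$ exceeds the error in the parent's position by at most $2\delta$, so it is at most $2j\delta$. The guide consists of at most $CRm$ steps of length at most $\delta/4$. By Brownian scaling, each step is followed with probability at least $c$. Thus the walker follows the guide with probability at least
\[
\gamma=\exp(-Cm^3).
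\]

\paragraph{Hidden trials.}
Launch independent walkers at the times of a unit-rate Poisson process, uniformly from a sphere large enough to enclose everything considered below. Discard those that escape. This generates DLA. Divide the grid $d^{-1/2}\mathbb{Z}^d$ into $Q^d$ cosets of a sublattice, where $Q=\lceil10R\sqrt d\,\rceil$, and fix one coset $\Gamma$. The zones $Z_z$, $z\in\Gamma$, are disjoint.

We label each particle visible or hidden; the labels do not affect the growth. The initial particle is visible. A point $z\in\Gamma$ is active if its distance from the visible particles lies in $[R-1,R+m+1]$. Between arrivals, a trial is open at every active $z$. It has an anchor, and fewer than $m$ hidden particles, which form the beginning of the pattern. Every hidden particle is within distance $m$ of a visible one.

Call a walker eligible for an active $z$ if it reaches $B(z,1)$ before any other such ball, and before coming within $R/2$ of a visible particle. Such a walker has not yet touched the cluster. The probability $\lambda_z(t)$ of eligibility depends only on the visible particles. Among the eligible walkers that go on to follow the guide, select some at random and call them guided. We choose the selection probability so that, given the path up to $B(z,1)$ and the hidden particles, the walker is guided with probability exactly $\gamma$. The rules are as follows.
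\begin{enumerate}
\item[(a)] A guided walker adds the next hidden particle at $z$. If this is the $m$th, the trial closes as a success.
\item[(b)] Any other walker closes each trial whose zone it enters. If it sticks, it is visible.
\item[(c)] When a trial closes, its particles become visible. After each walker has finished, a new trial opens at every active point that lacks one.
\end{enumerate}
We continue until at least $n$ particles are visible. No visible particle appears in a zone while its trial is open, so the guiding estimate applies throughout.

Let the visible history record the arrivals and paths of unguided walkers, the closures, and the particles revealed. Unguided walkers arrive at total rate $1-\gamma\sum_z\lambda_z$. The likelihood of an unguided path and its outcome depends on hidden particles only in the zones that it reveals. Guided walkers arrive at $z$ at rate $\gamma\lambda_z$, whatever the hidden state. The likelihood therefore factorizes over the open trials.

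Give each trial the clock $u=\int\lambda_z\,dt$, measured from its opening. By the factorization, given the visible history, its number of hidden particles is distributed as a Poisson variable $J$ of mean $\gamma u$, conditioned on $J<m$. Relative to that history, it succeeds at rate $\gamma\lambda_z\,\P(J=m-1\mid J<m)$. This conditional probability increases with $u$. For any $\eta\le1$, a trial with $u\ge\eta$ thus succeeds at rate at least $\vartheta\lambda_z$, where
\begin{equation}
\vartheta=\frac{\gamma(\gamma\eta)^{m-1}}{3\,(m-1)!}. \label{hazard}
\end{equation}

\paragraph{Counting successes.}
Let $n\ge2$, as eq.~(\ref{fixed}) is trivial for $n=1$. Make the construction for every coset, using the same walkers, and count up to the arrival of the $n$th particle.

A walker that sticks has a first point at distance $R$ from the particles. Some grid point $z$ lies within $1/2$ of that point. In the construction for the coset of $z$, the point $z$ is active, and the walker is eligible for $z$ or for another active point. Some coset therefore receives at least $H=n/(2Q^d)$ eligible walkers. Let $U$ be the sum of the clocks of all trials in a coset. Its eligible walkers form a unit-rate Poisson process in the time $U$. So, except with probability $e^{-H/8}$ per coset, receiving $H$ of them forces $U\ge H/2$.

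Next we bound the number $M$ of trials in a coset. Divide each walker's path into rounds. A round begins when the walker is within $4R$ of a particle, and ends when it sticks or reaches distance $12R$ from the start of the round. Each round meets at most $C$ zones, and every closure under rule (b) occurs during a round. Given the past, a round ends in sticking with probability at least $cR^{-d}$. By the binomial tail bound, there are at most $CR^dn$ rounds, except with probability $e^{-n/4}$. At most $n$ trials succeed, and at most $n$ remain open. Hence, with the same exceptional probability,
\[
M\le M_0=CR^dn .
\]

Choose $\eta=H/(4M_0)\ge cR^{-2d}$. If $U\ge H/2$ and $M\le M_0$, the total clock time spent with $u\ge\eta$ is at least $U-\eta M\ge H/4$. By eq.~(\ref{hazard}), the integrated rate of success is then at least $\vartheta H/4$. Successes form a unit-rate Poisson process when timed by their integrated rate. They therefore number at least $\vartheta H/8$, except with probability $e^{-\vartheta H/32}$. Summing the exceptional probabilities over the cosets,
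\[
\P(\tilde N_k<\vartheta H/8)\le3Q^d\,e^{-\vartheta H/32}.
\]
Since $\vartheta\ge\exp(-Cm^4)$ and $m\le(k+1)2^{k+1}$, this implies eq.~(\ref{fixed}).

When $C^k\le\frac12\ln n$, the right side of eq.~(\ref{fixed}) is at most $\sqrt n\,e^{-\sqrt n}$. The Borel--Cantelli lemma then gives $\varepsilon_kn\le\tilde N_k\le N_k\le n$ for all such $k$ and all large $n$. As every bifurcation ratio is at least 2, Theorem 2 follows.

These bounds are far from the geometric decay seen in simulations. Whether $B_k$ converges at fixed $d$, and in particular its value in the plane, is not settled here.

\end{document}
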